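\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sign}{\operatorname{sign}}

\title{Odd growth diagrams and pattern avoidance by even permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baxter and Jaggard conjectured that, for odd $t$, all cyclic rotations of the decreasing pattern of length $t$ are avoided by equally many even permutations. We give a bijective proof. It uses growth diagrams labelled by highest weights of $GL_{t-1}$, whose local rules we read as identities among skew commuting variables, as Ellis read the Knuth relations. A related argument proves a conjecture of Gao and H\"anni on signed permutations.
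\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{The story without signs}

A permutation \emph{avoids} a pattern $\sigma$ if none of its subsequences has the relative order of $\sigma$. Let $S_n(\sigma)$ be the set of such permutations of $n$ letters. Two patterns are \emph{Wilf-equivalent} if these sets have equal sizes for every $n$. Put $I_t=12\cdots t$ and $J_t=t\cdots21$. The direct sum $\sigma\oplus\tau$ is $\sigma$ followed by a copy of $\tau$ on larger letters.

The Robinson--Schensted correspondence identifies $S_n(J_t)$ with the pairs of standard Young tableaux of a common shape having $n$ boxes and fewer than $t$ rows. Backelin, West and Xin \cite{BWX}, extending work of Babson and West \cite{BW}, proved that $I_r\oplus\sigma$ and $J_r\oplus\sigma$ are always Wilf-equivalent. Krattenthaler \cite{Kra} explained this by conjugating the partitions in a growth diagram. Applied at both ends of a pattern, the theorem shows that the same pairs of tableaux count the avoiders of
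\[
J_r\oplus J_s\qquad(r+s=t).
\]
These patterns are the cyclic rotations of $J_t$.

Two patterns are \emph{even-Wilf-equivalent} if they are avoided by equally many elements of every alternating group. Simion and Schmidt \cite{SS} treated patterns of length three, and Baxter and Jaggard \cite{BJ} began the general theory. Little of the classical picture survives: already $123$ and $321$ are inequivalent. Baxter and Jaggard proved that $J_t\oplus\sigma$ and $J_{t-1}\oplus1\oplus\sigma$ are even-Wilf-equivalent when $t$ is odd. On numerical evidence they conjectured that $J_r\oplus J_s$ and $J_{r+s}$ are even-Wilf-equivalent whenever $r+s$ is odd. Their theorem covers $r=1$ and $s=1$, and we know of no proof in any other case. The first open case is the equivalence of $54321$ with $32154$, or equivalently with $21354$.

The classical argument does not adapt, because it passes through increasing patterns and conjugation does not respect signs. We use instead the idea behind Ellis's odd plactic ring \cite{Ell}. There a tableau is sent to a monomial in skew commuting variables, and each Knuth move costs exactly one minus sign. This lets signs be carried through a classical bijection. We do the same for words in the variables and their inverses, with the local rules of a growth diagram in place of the Knuth moves.

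\subsection{Outline of this paper}

Section \ref{sec-review} sets up the signs and reviews growth diagrams on Ferrers boards. Section \ref{sec-two} introduces diagrams which grow from two opposite corners of a square. In Sections \ref{subsec-plain} and \ref{subsec-odd} they give the following.

\begin{unthm}
For $a,b\geq1$ there is an explicit bijection from $S_n(J_a\oplus1\oplus J_b)$ to the pairs $(P,Q)$ of standard tableaux of a common shape with $n$ boxes and at most $a+b$ rows. If $a$ and $b$ are even, the sign of a permutation is recovered from $(P,Q)$ by the same formula as in the Robinson--Schensted correspondence.
\end{unthm}

\begin{unthm}
The conjecture of Baxter and Jaggard holds. If $r+s$ is odd, there is a sign-preserving bijection $S_n(J_r\oplus J_s)\to S_n(J_{r+s})$ which commutes with inversion.
\end{unthm}

Symmetry is a second obstacle to changing the two ends of a pattern one after the other. Gao and H\"anni \cite{GH} proved the conjecture of Anderson and Fulton that $1234$ and $2143$ are avoided by equally many signed permutations. They conjectured the same for $12345$ and $21354$. Section \ref{subsec-signed} uses the cutting argument of Section \ref{sec-two}, without the skew variables, to prove more.

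\begin{unthm}
For $a\geq1$ and $c\geq0$, the patterns $J_a\oplus I_c\oplus J_a$ and $I_{2a+c}$ are avoided by equally many signed permutations of each rank, even when the number of negative entries is prescribed.
\end{unthm}

\section{Review of signs and growth diagrams}\label{sec-review}

\subsection{Skew Laurent monomials}

Let $x_1,\ldots,x_k$ be invertible variables with $x_ix_j=-x_jx_i$ for $i\neq j$, and put $\bar x_i=(-1)^{i-1}x_i^{-1}$. Then $x_i\bar x_i=\bar x_ix_i=(-1)^{i-1}$, so
\begin{equation}\label{eqn-odd}
x_i\bar x_j=-\bar x_jx_i\quad(i\neq j),\qquad\qquad x_i\bar x_i=-\bar x_jx_j\quad(i-j\text{ odd}).
\end{equation}
These identities will play the part of the signed Knuth relations of \cite{Ell}. For partitions, the same signs underlie Lam's signed differential structure on Young's lattice \cite{Lam}.

A \emph{weight} is a weakly decreasing vector in $\Z^k$. A \emph{walk} is a sequence of weights which begins and ends at $0$ and whose steps are $0$ or $\pm e_i$, where $e_i$ is a unit vector. Walks without zero steps are closed versions of Stembridge's up-down tableaux \cite{Ste}. Write $x_i$ for each step $e_i$ and $\bar x_i$ for each step $-e_i$, in order from left to right. The resulting \emph{word} equals $\pm1$, and we call this the \emph{value} of the walk.

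As in \cite{Ell}, put $\epsilon_\lambda=(-1)^{\sum_i(i-1)\lambda_i}$ for a partition $\lambda$. For a standard tableau $T$, let $\sign(T)$ be $-1$ raised to the number of pairs of boxes in different rows in which the upper box has the smaller entry.

\begin{lem}\label{lem-value}
Let $P,Q$ be standard tableaux of shape $\lambda$. The walk which builds $\lambda$ in the order given by $P$, and then dismantles it in the reverse of the order given by $Q$, has value $\epsilon_\lambda\sign(P)\sign(Q)$.
\end{lem}

\begin{proof}
Let $p_m$ and $q_m$ be the rows containing $m$ in $P$ and $Q$. The word is
\[
\epsilon_\lambda\,(x_{p_1}\cdots x_{p_n})(x_{q_1}\cdots x_{q_n})^{-1}.
\]
Sorting the first bracket so that its subscripts decrease costs $\sign(P)$. Sorting the second costs $\sign(Q)$, and the two sorted monomials cancel.
\end{proof}

\subsection{Boards and their signs}

We work in an $n\times n$ square of cells, with lattice points $(i,j)$ for $0\leq i,j\leq n$. Points and cells are partially ordered from southwest to northeast. A \emph{filling} is a set of crosses in the cells, at most one in each row and column. A permutation $\pi$ has its crosses in column $i$ and row $\pi(i)$, with rows counted from the bottom.

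A \emph{path} runs from $(0,n)$ to $(n,0)$ by east and south steps. The cells below a path $\gamma$ form the \emph{board} $F_\gamma$. We order paths by inclusion of their boards, and write $\gamma_0$ for the path along the top and right sides. Any two paths in an interval of this order are connected, within the interval, by moves across one cell at a time. A filling of $F_\gamma$ \emph{contains} $\sigma$ if the crosses southwest of some point of $\gamma$ contain $\sigma$.

Let $\xi_1,\ldots,\xi_n,\eta_1,\ldots,\eta_n$ generate an exterior algebra. Attach $\xi_i$ to the step of $\gamma$ across column $i$, and $\eta_j$ to the step across row $j$. Given a filling $\pi$, multiply in order the symbols of the occupied rows and columns. The product is
\[
\sgn_\gamma(\pi)\prod_{(i,j)\in\pi}\xi_i\eta_j
\]
for some sign $\sgn_\gamma(\pi)$. Moving $\gamma$ across a cell negates this sign if the row and the column of the cell are both occupied, and otherwise preserves it. For a permutation we have $\sgn_{\gamma_0}(\pi)=\sgn(\pi)$, since $\xi_1\cdots\xi_n\eta_n\cdots\eta_1=\prod_i\xi_i\eta_i$.

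\subsection{One-sided growth}

Throughout, the labels at the corners of a cell are named
\[
\begin{matrix}\mu&\lambda\\ \rho&\nu\end{matrix}\ .
\]
Given a filling of $F_\gamma$, label the left and bottom sides by the empty partition. Fomin's rules compute $\lambda$ from the other three labels.
\begin{itemize}
\item[(F1)] If the cell has a cross, then $\rho=\mu=\nu$ and $\lambda=\rho+e_1$.
\item[(F2)] If $\mu=\nu=\rho+e_i$, then $\lambda=\mu+e_{i+1}$.
\item[(F3)] In all other cases, $\lambda=\max(\mu,\nu)$, taken coordinatewise.
\end{itemize}
We use two standard facts \cite[Section 7.13]{Sta}, \cite{Kra}. The rules can be run backwards, recovering $\rho$ and the content of the cell from $\mu,\nu,\lambda$. The number of rows of the label at a point is the length of the longest decreasing sequence of crosses southwest of that point.

The \emph{cyclic rules of rank $a$} are obtained by reading $e_{a+1}$ as $e_1$ in (F2), and by permitting (F1) only when $\rho_a=0$. Cyclic bumping is familiar from cylindric tableaux \cite{Ney,Eli}, and we claim no novelty for parts (a) and (b) below. An \emph{$a$-walk along $\gamma$} labels the points of $\gamma$ by a walk of partitions with at most $a$ rows, such that east steps never remove a box and south steps never add one.

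\begin{prop}\label{prop-one}
Fix $\gamma$ and $a\geq1$.
\begin{enumerate}
\item[(a)] Fomin's rules give a bijection from the fillings of $F_\gamma$ avoiding $J_{a+1}$ to the $a$-walks along $\gamma$.
\item[(b)] The cyclic rules give a bijection from the fillings of $F_\gamma$ avoiding $J_a\oplus1$ to the $a$-walks along $\gamma$. The label at a point has $a$ rows if and only if the crosses southwest of it contain $J_a$.
\item[(c)] In both cases, a step is nonzero if and only if its row or column is occupied. The walk of $\pi$ has value $\sgn_\gamma(\pi)$ in case (a), and also in case (b) if $a$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
Under either set of rules, the top edge of a cell changes the label if and only if the bottom edge does or the cell has a cross. The same holds for the right and left edges. This gives the first claim of (c). Part (a) follows from the two standard facts.

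The cyclic rules can also be run backwards. The only new case is $\mu=\nu$ and $\lambda=\mu+e_1$. Here the cell is empty and $\rho=\mu-e_a$ if $\mu_a>0$, and the cell has a cross if $\mu_a=0$. So $a$-walks correspond to the fillings in which the cyclic rules meet no forbidden cross.

Run both sets of rules on one filling, for as long as this is possible. We claim that at each point the two labels are either equal or both have at least $a$ rows. Indeed, if $\mu$ and $\nu$ have fewer than $a$ rows, the two rules agree on the cell. Otherwise both versions of $\lambda$ have at least $a$ rows. Hence a cyclic label has $a$ rows exactly when the crosses southwest of it contain $J_a$. A cross is therefore forbidden exactly when it completes a copy of $J_a\oplus1$, which proves (b).

For the value, remove a maximal cell from $F_\gamma$ and use induction. If the cell has a cross, the word loses the factor $x_1\bar x_1=1$ and the exterior product loses the factor $\xi_i\eta_j$, so neither sign changes. If the cell is empty and its row or column is unoccupied, both words are unchanged. In the remaining case $\sgn_\gamma$ is negated. So is the value, by the first relation in \eqref{eqn-odd} for (F3) and the second for (F2). The cyclic step from row $a$ to row $1$ requires $a-1$ to be odd.
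\end{proof}

With Lemma \ref{lem-value}, case (a) for $\gamma_0$ is the sign formula of Reifegerste \cite{Rei} and Sj\"ostrand \cite{Sjo} for the Robinson--Schensted correspondence; see also the odd RSK correspondence of \cite{EK}. Comparing (a) with (b) recovers the theorem of Baxter and Jaggard.

\begin{cor}[\cite{BJ}]\label{cor-bj}
For even $a\geq2$ and any $\sigma$, possibly empty, there is a sign-preserving bijection $S_n(J_{a+1}\oplus\sigma)\to S_n(J_a\oplus1\oplus\sigma)$. It commutes with inversion if $\sigma=\sigma^{-1}$.
\end{cor}

\begin{proof}
We follow the argument of \cite{BW}. Let $F$ be the board of cells having a copy of $\sigma$ strictly to their northeast. A permutation avoids $X\oplus\sigma$ if and only if its filling of $F$ avoids $X$. A copy of $\sigma$ with a cross in $F$ has another copy northeast of that cross. Hence every cell of $F$ has a copy to its northeast lying entirely outside $F$, and refilling $F$ does not change $F$.

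Replace the filling of $F$ avoiding $J_{a+1}$ by the filling avoiding $J_a\oplus1$ with the same $a$-walk. By Proposition \ref{prop-one}(c), this preserves the occupied rows and columns and the product of the $\xi_i\eta_j$ over the crosses. It therefore preserves the sign of the permutation. All the rules are symmetric under transposition.
\end{proof}

\section{Two-sided growth diagrams}\label{sec-two}

\subsection{Definition and basic properties}

Fix $a,b\geq1$ and put $k=a+b$. We now label lattice points by weights in $\Z^k$, so that every step east or north adds a unit vector.

\begin{defn}
A cell obeys the \emph{two-sided rule} if one of the following holds.
\begin{itemize}
\item $\mu\neq\nu$, $\rho=\min(\mu,\nu)$ and $\lambda=\max(\mu,\nu)$.
\item $\mu=\nu$, $\rho=\mu-e_m$ and $\lambda=\mu+e_{c(m)}$. Here $c(m)=m+1$ for $m\neq a,k$, and
\[
c(a)=1,\quad c(k)=a+1\quad\text{if }\mu_a>\mu_{a+1},\qquad\qquad c(k)=1\quad\text{if }\mu_a=\mu_{a+1}.
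\]
\end{itemize}
A \emph{diagram} is a labelling of all the lattice points in which $(0,n)$ and $(n,0)$ have label $0$ and every cell obeys this rule.
\end{defn}

Note that $\mu-e_a$ is not a weight when $\mu_a=\mu_{a+1}$. A \emph{full walk along $\gamma$} is a walk in which every east step adds a unit vector and every south step subtracts one.

\begin{lem}\label{lem-extend}
Every full walk along a path extends to a unique diagram. If $a$ and $b$ are even, moving the path across one cell of a diagram negates the value of its walk.
\end{lem}

\begin{proof}
We check that, for fixed $\mu$ and $\nu$, the rule is a bijection between the possible $\rho$ and the possible $\lambda$. For $\mu\neq\nu$, each exists exactly when $\nu-\mu=e_i-e_j$, and is then unique. For $\mu=\nu$, one can subtract $e_k$ and add $e_1$. One can also subtract $e_m$ and add $e_{m+1}$ for each $m<k$ with $\mu_m>\mu_{m+1}$. The map $c$ matches these choices bijectively.

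Now fill in the labels above and below the path, one cell at a time. If $a$ and $b$ are even, then $c(m)-m$ is always odd, and the second claim follows from \eqref{eqn-odd}.
\end{proof}

Call a weight \emph{split} if $\lambda_a\geq0\geq\lambda_{a+1}$. Split weights are the vectors
\begin{equation}\label{eqn-split}
(\alpha_1,\ldots,\alpha_a,-\beta_b,\ldots,-\beta_1),
\end{equation}
where $\alpha$ and $\beta$ are partitions with at most $a$ and $b$ rows. A walk, or a path in a diagram, is \emph{split} if all its labels are.

\begin{lem}\label{lem-split}
The split paths of a diagram form a nonempty interval.
\end{lem}

\begin{proof}
Call a point \emph{negative} if its label has $\lambda_a<0$, and \emph{positive} if its label has $\lambda_{a+1}>0$. The negative points form an order ideal which misses the top and right sides. The positive points form an order filter which misses the left and bottom sides.

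So $\gamma$ is split if and only if $F_\gamma$ contains every cell with a negative southwest corner and no cell with a positive northeast corner. These two sets of cells are an ideal and a filter, and it remains to show that they are disjoint. To pass from a negative label to a positive one, both $\lambda_a$ and $\lambda_{a+1}$ must rise by at least $2$. But the southwest and northeast labels of a cell differ by only two unit vectors.
\end{proof}

\subsection{Comparison with one-sided growth}

Let $X$ and $Y$ be patterns. Call a cross of a permutation $\pi$ \emph{low} if the crosses strictly southwest of it avoid $X$, and \emph{high} if those strictly northeast of it avoid $Y$. A \emph{cut} of $\pi$ is a path with only low crosses below it and only high crosses above it.

\begin{lem}\label{lem-cut}
The cuts of $\pi$ form an interval. It is nonempty if and only if $\pi$ avoids $X\oplus1\oplus Y$.
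\end{lem}

\begin{proof}
The board of a cut must contain the ideal generated by the crosses that are not high, and miss the filter generated by those that are not low. These conditions conflict exactly when some non-low cross $u$ is weakly southwest of a non-high cross. In that case $u$ is itself not high. A cross which is neither low nor high is precisely the middle entry of a copy of $X\oplus1\oplus Y$.
\end{proof}

Until Section \ref{subsec-signed} we take $X=J_a$ and $Y=J_b$. Let $\gamma$ be a cut of $\pi$. The crosses below $\gamma$ avoid $J_a\oplus1$, so the cyclic rules of rank $a$ give labels $\alpha$ on and below $\gamma$. The crosses above $\gamma$ avoid $1\oplus J_b$. After a half turn of the square, the cyclic rules of rank $b$ give labels $\beta$ on and above $\gamma$. Combine the two labels along $\gamma$ by \eqref{eqn-split}, and call the result $w_\gamma(\pi)$.

A pair of fillings of the two sides of $\gamma$ forms a permutation exactly when each step of $\gamma$ changes just one of $\alpha$ and $\beta$. So Proposition \ref{prop-one} shows that
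\begin{equation}\label{eqn-w}
w_\gamma:\{\text{permutations having $\gamma$ as a cut}\}\longrightarrow\{\text{split full walks along }\gamma\}
\end{equation}
is a bijection. The two-sided rule records how $w_\gamma(\pi)$ varies with $\gamma$.

\begin{prop}\label{prop-flip}
Let $\gamma$ be a cut of $\pi$, and extend $w_\gamma(\pi)$ to a diagram. Let $\gamma'$ differ from $\gamma$ by one cell. Then $\gamma'$ is split if and only if it is a cut of $\pi$, and in that case its walk is $w_{\gamma'}(\pi)$.
\end{prop}

\begin{proof}
The two-sided rule is preserved if we give the square a half turn, exchange $a$ and $b$, and replace each label $\lambda$ by $(-\lambda_k,\ldots,-\lambda_1)$. So we may assume that $\gamma$ passes through the northeast corner of the cell and $\gamma'$ through the southwest corner. The labels $\mu,\lambda,\nu$ are then split.

Suppose first that $\gamma'$ is a cut. The label $\alpha$ at a point depends only on the crosses southwest of it, and $\beta$ only on those northeast of it. So $w_{\gamma'}(\pi)$ and $w_\gamma(\pi)$ agree at the common points of the paths. Let $\rho'$ be the label of $w_{\gamma'}(\pi)$ at the southwest corner. We must show that $\mu,\nu,\lambda,\rho'$ obey the two-sided rule. This is automatic if $\mu\neq\nu$. So let $\mu=\nu$, $\rho'=\mu-e_m$ and $\lambda=\mu+e_i$. We check that $i=c(m)$.

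\emph{The cell is empty and $m\leq a$.} The crosses in the row and column of the cell lie below both paths, and $\alpha$ obeys the cyclic rule (F2). If $m<a$, then $i=m+1$. If $m=a$, then $i=1$ and $\mu_a>0\geq\mu_{a+1}$, so $i=c(a)$.

\emph{The cell is empty and $m>a$.} These crosses lie above both paths, and $\beta$ obeys the cyclic rule (F2). It takes row $k+1-i$ of $\beta$ to row $k+1-m$. Either $i=m+1$ with $m<k$, or else $i=a+1$ and $m=k$. In the second case $\lambda_{a+1}\leq0$ gives $\mu_{a+1}<0\leq\mu_a$, so $i=c(k)$.

\emph{The cell has a cross.} Rule (F1) for $\alpha$ gives $i=1$ and $\mu_a=0$. Rule (F1) for $\beta$ gives $m=k$ and $\mu_{a+1}=0$. So again $i=c(k)$.

Now suppose that $\gamma'$ is not a cut. Then the cell has a cross which is not high. Rule (F1) for $\alpha$ gives $\mu=\nu$, $\lambda=\mu+e_1$ and $\mu_a=0$. The label $\beta$ is the same at the three corners on $\gamma$, and by Proposition \ref{prop-one}(b) it has $b$ rows. Thus $\mu_{a+1}<0$, and the two-sided rule gives $\rho=\mu-e_a$. Since $\rho_a=-1$, the path $\gamma'$ is not split.
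\end{proof}

\section{Wilf-equivalences}

\subsection{The correspondence without signs}\label{subsec-plain}

A full walk along $\gamma_0$ builds a partition one box at a time and then dismantles it. As in Lemma \ref{lem-value}, it is a pair $(P,Q)$ of standard tableaux.

\begin{thm}\label{thm-rs}
Given $\pi\in S_n(J_a\oplus1\oplus J_b)$, choose a cut $\gamma$, extend $w_\gamma(\pi)$ to a diagram, and let $\Phi(\pi)=(P,Q)$ be its walk along $\gamma_0$. Then $\Phi$ does not depend on the choice of cut. It is a bijection onto the pairs of standard tableaux of a common shape with $n$ boxes and at most $a+b$ rows, and $\Phi(\pi^{-1})=(Q,P)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem-cut}, cuts exist and are connected by one-cell moves. By Proposition \ref{prop-flip}, they all give the same diagram.

Conversely, a diagram has a split path by Lemma \ref{lem-split}, and \eqref{eqn-w} turns that path into a permutation having a cut. By Lemma \ref{lem-split} and Proposition \ref{prop-flip}, all split paths give the same permutation. The two constructions are mutually inverse.

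Diagrams correspond to pairs $(P,Q)$ by Lemma \ref{lem-extend}. Transposing the square preserves all the rules, inverts $\pi$, and exchanges $P$ with $Q$.
\end{proof}

\begin{example}
Let $a=b=2$, so that the pattern is $21354$.

For $\pi=54321$, the path $\gamma_0$ is a cut. The labels along the top are
\[
\emptyset,\ (1),\ (1,1),\ (2,1),\ (2,2),\ (3,2).
\]
So $P=Q$ has rows $135$ and $24$. This is the Robinson--Schensted pair of $21435$, and both permutations are even.

For $\pi=213$, the path $\gamma_0$ is not a cut. Passing below the last cross gives a cut with labels $\mu=\nu=(1,1,0,0)$ and $\rho=(1,1,0,-1)$. Since $c(4)=3$, we get $\lambda=(1,1,1,0)$. So $\Phi(213)$ is the Robinson--Schensted pair of $321$, and both permutations are odd.
\end{example}

\subsection{The correspondence with signs}\label{subsec-odd}

\begin{thm}\label{thm-sign}
Let $a$ and $b$ be even. If $\Phi(\pi)=(P,Q)$ has shape $\lambda$, then
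\[
\sgn(\pi)=\epsilon_\lambda\sign(P)\sign(Q).
\]
\end{thm}

\begin{proof}
We claim that, along every path $\gamma$, the walk in the diagram of $\pi$ has value $\sgn_\gamma(\pi)$. A move across one cell negates both quantities, by Lemma \ref{lem-extend} and because every row and column is occupied. So it suffices to prove the claim when $\gamma$ is a cut.

The word of $w_\gamma(\pi)$ is a shuffle of a word in $x_1^{\pm1},\ldots,x_a^{\pm1}$, which comes from the lower crosses, and a word in $x_{a+1}^{\pm1},\ldots,x_k^{\pm1}$, which comes from the upper crosses. The exterior product defining $\sgn_\gamma(\pi)$ is the same shuffle of the symbols of the lower and upper crosses. Unshuffling costs the same sign in both products. We may therefore treat the lower and upper crosses separately.

For the lower crosses, use Proposition \ref{prop-one}(c). For the upper crosses, repeat its induction, moving the path upward through the labels $\beta$. An empty cell with an unoccupied row or column changes nothing. Any other empty cell negates the exterior product. It also negates the word by \eqref{eqn-odd}; the cyclic step joins the subscripts $a+1$ and $k$, whose difference $b-1$ is odd. Finally, a cell with a cross removes the factor $\bar x_kx_k=(-1)^{k-1}=-1$ from the word, and the factor $\eta_j\xi_i=-\xi_i\eta_j$ from the exterior product. This proves the claim.

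Now take $\gamma=\gamma_0$ and apply Lemma \ref{lem-value}.
\end{proof}

\begin{thm}[The Baxter--Jaggard conjecture]\label{thm-main}
Let $r,s\geq1$ and suppose that $t=r+s$ is odd. For every $n$ there is a sign-preserving bijection $S_n(J_r\oplus J_s)\to S_n(J_t)$ which commutes with inversion.
\end{thm}

\begin{proof}
A half turn of the square preserves signs, commutes with inversion, and exchanges $J_r\oplus J_s$ with $J_s\oplus J_r$. So we may assume that $r$ is odd and $s$ is even. If $r=1$, apply a half turn and then Corollary \ref{cor-bj} with $\sigma$ empty.

If $r\geq3$, put $a=r-1$ and $b=s$. Consider the bijections
\[
S_n(J_r\oplus J_s)\longrightarrow S_n(J_a\oplus1\oplus J_b)\overset{\Phi}{\longrightarrow}\{(P,Q)\}\longleftarrow S_n(J_t).
\]
The first is that of Corollary \ref{cor-bj}, and it preserves signs. The last is that of Proposition \ref{prop-one}(a) for $\gamma_0$, in rank $a+b=t-1$. The last two bijections express the sign by the same formula in $(P,Q)$, by Theorem \ref{thm-sign}, Proposition \ref{prop-one}(c) and Lemma \ref{lem-value}. Each bijection is compatible with transposition.
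\end{proof}

\begin{cor}
Let $t\geq2$. The cyclic rotations of $J_t$ are all even-Wilf-equivalent if and only if $t$ is odd, and the same holds for $I_t$. For odd $t$, the rotations of $J_t$ are also avoided by equally many even involutions.
\end{cor}

\begin{proof}
For odd $t$, use Theorem \ref{thm-main}. Reversal turns the rotations of $J_t$ into those of $I_t$, and multiplies every sign in $S_n$ by the same constant. For even $t$, consecutive rotations have opposite signs, so the counts already differ at $n=t$.
\end{proof}

For instance, $54321$, $32154$ and $21354$ are even-Wilf-equivalent. So are their reversals $12345$, $45123$ and $45312$.

\subsection{Translation to signed permutations}\label{subsec-signed}

Write $*$ for the half turn of a square. A \emph{signed permutation} of rank $n$ is a permutation of $2n$ letters fixed by $*$. As in \cite{GH}, avoidance refers to this permutation of $2n$ letters. Let $B_n^j(\sigma)$ be the set of signed permutations which avoid $\sigma$ and have exactly $j$ crosses southwest of the centre, that is, $n-j$ negative entries.

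Patterns $X$ and $X'$ are \emph{shape-Wilf-equivalent} if they are avoided by equally many fillings of each board with each prescribed set of occupied rows and columns. We use two results of \cite{BW,BWX}. The patterns $I_a$ and $J_a$ are shape-Wilf-equivalent. If $X$ and $X'$ are shape-Wilf-equivalent, then so are $X\oplus\sigma$ and $X'\oplus\sigma$.

\begin{thm}\label{thm-signed}
If $X$ and $X'$ are nonempty and shape-Wilf-equivalent, then for all $n\geq1$ and all $j$,
\[
|B_n^j(X\oplus X^*)|=|B_n^j(X'\oplus X'^*)|,\qquad
|B_n^j(X\oplus1\oplus X^*)|=|B_n^j(X'\oplus1\oplus X'^*)|.
\]
\end{thm}

\begin{proof}
For the first equality, let $Z$ be the poset of lattice points and put $W=X$. Let $L(\pi)$ be the ideal of points whose southwest crosses avoid $X$. For the second equality, let $Z$ be the poset of cells and put $W=X\oplus1$. Let $L(\pi)$ be the largest board on which $\pi$ avoids $W$. A signed permutation $\pi$ avoids the pattern in question if and only if
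\[
L(\pi)\cup L(\pi)^*=Z.
\]
This is immediate in the first case, and is Lemma \ref{lem-cut} in the second.

Let $\chi(K)$ be $1$ if $K\cup K^*=Z$, and $0$ otherwise. M\"obius inversion in the lattice of ideals gives
\begin{equation}\label{eqn-mobius}
\chi(L(\pi))=\sum_{K\subseteq L(\pi)}m(K),\qquad m(K)=\sum_{A\subseteq\max K}(-1)^{|A|}\chi(K\setminus A).
\end{equation}
Suppose $m(K)\neq0$, so that $K\cup K^*=Z$. We claim that every element of $K\cap K^*$ is maximal in $K$. If $u\in K\cap K^*$ is not, choose a maximal element $z\geq u^*$ of $K$. Then $z^*\leq u$ is a non-maximal element of $K$. Toggling $z$ in $A$ therefore does not affect $\chi(K\setminus A)$, and $m(K)=0$, a contradiction.

Fix such a $K$. In the first case, let $F$ be the board of cells whose northeast corners lie in $K$. In the second case, let $F=K$. Then $K\subseteq L(\pi)$ says exactly that $\pi$ avoids $W$ on $F$. By the claim, $C=F\cap F^*$ is empty in the first case and consists of maximal cells of $F$ in the second. Also $F$ contains the southwest quadrant of the square. By the claim it misses the northeast quadrant.

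Sort the signed permutations by three data: the crosses outside $F\cup F^*$, the crosses in $C$, and the rows and columns occupied within $F$. The members of a class correspond to all the fillings of $F$ with these occupied lines and these crosses in $C$. The number $j$ is constant on a class. It is the number of occupied columns of $F$ in the left half, minus the number of occupied rows of $F$ in the top half.

Requiring a maximal cell to be empty amounts to deleting it from the board. Requiring it to have a cross amounts to subtracting that count from the unrestricted one. So the number of fillings in a class which avoid $W$ depends only on the shape-Wilf class of $W$. Now sum \eqref{eqn-mobius} over the signed permutations with the given $j$.
\end{proof}

\begin{cor}
For $a\geq1$ and $c\geq0$ we have $|B_n^j(J_a\oplus I_c\oplus J_a)|=|B_n^j(I_{2a+c})|$.
\end{cor}

\begin{proof}
Take $X=J_a\oplus I_{\lfloor c/2\rfloor}$ and $X'=I_{a+\lfloor c/2\rfloor}$ in Theorem \ref{thm-signed}.
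\end{proof}

The case $a=2$, $c=0$ is the theorem of Gao and H\"anni, and the case $a=2$, $c=1$ is their conjecture.

\end{document}
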